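\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ends}{\operatorname{ends}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{Primitive binary homogeneous structures\\ are strongly homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study countable homogeneous structures over finite binary vocabularies, such as cliques with finitely many edge colours. Cherlin asked whether such a structure, if infinite and primitive, must have trivial algebraic closure, or equivalently strong amalgamation. Simon asked whether it must have rank~1.

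We answer both questions positively. The answers follow from a description of algebraic closure and rank in all binary homogeneous structures: both are determined by the invariant equivalence relations. A description of this kind was previously known under the assumption that the theory is simple.
\end{abstract}

\section{Introduction}

A countable relational structure is \emph{homogeneous} if isomorphisms between its finite induced substructures extend to automorphisms. Its finite substructures can then be amalgamated. It is \emph{strongly homogeneous} if amalgamation never forces two points to be identified. Equivalently, algebraic closure is trivial: once a finite set is fixed pointwise, every other point still has an infinite orbit. Strong homogeneity is a frequent hypothesis. It is assumed, for instance, in the analysis of cliques with 3-coloured edges by Lasota and Pi\'orkowski~\cite{LP}.

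Over binary vocabularies, the familiar failures of strong homogeneity all come from equivalence relations. In the grid $\N^2$, equipped with the relations `same row' and `same column', a point is determined by one other point in its row and one other point in its column. It is natural to ask whether equivalence relations are the only cause. Call a structure \emph{primitive} if its automorphism group preserves no equivalence relation except equality and the full one.

\begin{problem}\label{prob}
Let $\A$ be an infinite primitive homogeneous structure over a finite binary vocabulary.
\begin{enumerate}
\item[(a)] (Cherlin~\cite{Cherlin}) Is algebraic closure in $\A$ trivial?
\item[(b)] (Simon~\cite{Simon}) Does $\A$ have rank $1$?
\end{enumerate}
\end{problem}

Rank is defined in Section~\ref{sec:prelim}. Roughly, rank 1 says that even with parameters one cannot split a subset of $\A$ into infinitely many infinite classes.

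\paragraph{Contributions.}
We answer both parts of Problem~\ref{prob} positively (Theorem~\ref{thm:main}). Our core result, Theorem~\ref{thm:core}, does not assume primitivity. It says that a point $a$ depends on a finite set $A$ only through invariant equivalence relations, one for each pair $(a,b)$ with $b\in A$. This yields an exact criterion for strong homogeneity of transitive binary structures, and so of edge-coloured cliques with any finite number of colours (Corollary~\ref{cor:criterion}).

The main argument adapts the strategy of~\cite{LP}. There, a structure that does not decompose along equivalence relations is shown, by repeated amalgamation, to contain arbitrarily long paths. Here we start with a dependence that no equivalence relation explains, and amalgamate copies of it into a path. We arrange that every new step looks the same from all earlier vertices. The last vertex must then see all the others in different colours, which is impossible when the path is long.

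\paragraph{Related research.}
For graphs and directed graphs, the answers can be read off the classifications~\cite{LW,Cherlin}. Thomas~\cite{Thomas} excluded one possible source of algebraicity by proving that no pseudoplane is binary homogeneous. Koponen solved the case of structures with a simple theory. He proved that the primitive ones have rank 1~\cite{Koponen1}, and described dependence by means of definable equivalence relations~\cite{Koponen2}. The statement of Theorem~\ref{thm:core} is modelled on his description. Simplicity provides the independence theorem, which fails in general, for example in the presence of a linear order or in the generic triangle-free graph.

Simon~\cite{Simon} proved that every binary homogeneous structure has finite rank, and settled the case of structures consisting of finitely many linear orders. We use his finiteness result. Our gluing of local equivalence relations in Section~\ref{sec:gluing} is in the spirit of his gluing of local orders. To the best of our knowledge, both parts of Problem~\ref{prob} have been open in general. See~\cite{survey} for background.

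\paragraph{Outline.}
Section~\ref{sec:prelim} introduces colours, imaginaries and rank. The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:implies} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:core}. Section~\ref{sec:core} reduces Theorem~\ref{thm:core} to two lemmas, which are proved in Sections~\ref{sec:reduced}--\ref{sec:gluing}.

\section{Binary homogeneous structures}\label{sec:prelim}

Throughout, $\A$ is a countably infinite homogeneous structure over a finite vocabulary of unary and binary relations, and $G$ is its automorphism group. Elements of $\A$ are called \emph{vertices}. `Invariant' means $G$-invariant.

\paragraph{Imaginaries.}
An \emph{imaginary} is an element of a $G$-set that is fixed by the pointwise stabilizer of some finite set of vertices. Vertices are imaginaries, and so are classes of invariant equivalence relations. Tuples and finite sets of imaginaries are again imaginaries.

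The letters $A,D$ denote finite sets of vertices, and $B,C$ denote finite sets of imaginaries. Juxtaposition stands for union or concatenation, and a set used as a tuple is enumerated in some fixed way. We write $G_B$ for the pointwise stabilizer of $B$, and $O(e/B)$ for the $G_B$-orbit of $e$. If $e'\in O(e/B)$, we write $e\equiv_B e'$. Put
\[
\dcl(B)=\{e : O(e/B)=\{e\}\},\qquad \acl(B)=\{e: O(e/B)\text{ is finite}\}.
\]
We write $d\sim_B e$ if $d\in\acl(Be)$ and $e\in\acl(Bd)$. This is an equivalence relation. A \emph{support} of $B$ is a finite set $A$ of vertices with $B\subseteq\dcl(A)$.

The group $G_B$ has finitely many orbits on each $\A^n$, hence on each $G$-orbit of imaginaries. So $\acl(B)$ meets every $G$-orbit in a finite set. We use two classical facts from~\cite{Cameron}.
\begin{itemize}
\item (Neumann's lemma) If $X,Y$ are finite and no element of $X$ is in $\acl(B)$, then $gX\cap Y=\emptyset$ for some $g\in G_B$.
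\item $\A$ is strongly homogeneous if and only if $\acl(A)\cap\A=A$ for all $A$.
\end{itemize}

\paragraph{Colours.}
The \emph{colour} of an ordered pair of vertices is its $G$-orbit. Let $k\ge2$ be the number of colours, including those of pairs $(a,a)$. By homogeneity, the orbit of a tuple of vertices is determined by the colours of its pairs. This has two consequences for vertices and sets of vertices.
\begin{enumerate}
\item[(B1)] If $x\equiv_A y$ and $x\equiv_D y$, then $x\equiv_{AD}y$.
\item[(B2)] If $x_i\equiv_A y_i$ for all $i$, and $(x_i,x_j)$ has the same colour as $(y_i,y_j)$ for all $i,j$, then $\bar x\equiv_A\bar y$.
\end{enumerate}

\paragraph{Rank.}
We always have $\rk(e/B)\ge0$. We put $\rk(e/B)\ge n+1$ if there is a \emph{witness} $(C,d)$, meaning that
\[
B\subseteq C,\qquad d\in\acl(Ce)\setminus\acl(C),\qquad \rk(e/Cd)\ge n .
\]
Write $\rk(e)$ for $\rk(e/\emptyset)$. This is the rank used in~\cite{Simon}, a form of the thorn rank of~\cite{Onshuus}. The next lemma is known from these papers. We include a proof to keep the argument self-contained.

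\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] $\rk(e/B)=0$ if and only if $e\in\acl(B)$. If $B\subseteq C$, then $\rk(e/C)\le\rk(e/B)$.
\item[(b)] If $\rk(e/B)\ge n$ and $B\subseteq B'$, then $\rk(ge/B')\ge n$ for some $g\in G_B$.
\item[(c)] All ranks are finite, and $\rk(ee'/B)=\rk(e/Be')+\rk(e'/B)$.
\item[(d)] If $e\notin\acl(B)$, there are $C\supseteq B$ and $d\in\acl(Ce)$ with $\rk(e/C)=\rk(e/B)$ and $\rk(d/C)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition.

We prove (b) by induction on $n$. Let $(C,d)$ witness $\rk(e/B)\ge n+1$. As $O(d/C)$ is infinite, after applying an element of $G_C$ to $(e,d)$ we have $d\notin\acl(CB')$. By induction, after applying an element of $G_{Cd}$ to $e$ we also have $\rk(e/CB'd)\ge n$. Now $(CB',d)$ is a witness over $B'$.

For (c), we first show that vertices have finite rank. Let $\Sigma(a/A)$ be the set of colours of pairs from $O(a/A)$. We show by induction on $n$ that $\rk(a/A)\ge n$ implies $|\Sigma(a/A)|>n$. Let $(C,d)$ witness $\rk(a/A)\ge n+1$, and let $A_1\supseteq A$ be a support of $C$. By the proof of (b), we may assume that $(A_1,d)$ is a witness. Let $A_2\supseteq A_1$ be a support of $d$. By (b), we may assume that $\rk(a/A_2)\ge n$, so $|\Sigma(a/A_2)|>n$.

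Apply Neumann's lemma to the finite set $O(d/A_1)\cap\acl(A_1a)$. It gives $a'\equiv_{A_1}a$ such that no member of $O(d/A_1)$ lies in both $\acl(A_1a)$ and $\acl(A_1a')$. In contrast, $d\in\acl(A_1x)$ for all $x\in O(a/A_2)$. By (B2), the colour of $(a,a')$ belongs to $\Sigma(a/A)\setminus\Sigma(a/A_2)$. This completes the induction, and so $\rk(a)<k$.

Next, $\rk(e/Be')\ge n$ and $\rk(e'/B)\ge m$ imply $\rk(ee'/B)\ge n+m$. We use induction on $m$, the case $m=0$ being clear. Let $(C,d)$ witness $\rk(e'/B)\ge m+1$. By (b), after applying an element of $G_{Be'}$ to $(C,d)$ we have $\rk(e/Cde')\ge n$. Then $\rk(ee'/Cd)\ge n+m$, so $(C,d)$ witnesses $\rk(ee'/B)\ge n+m+1$.

Conversely, suppose that $s=\rk(e/Be')+\rk(e'/B)$ is finite. We show $\rk(ee'/B)\le s$ by induction on $s$. Let $C\supseteq B$ and $d\in\acl(Cee')\setminus\acl(C)$. If $d\in\acl(Ce')$, then $\rk(e'/Cd)<\rk(e'/B)$. Otherwise $\rk(e/Cde')<\rk(e/Be')$. In both cases $\rk(ee'/Cd)<s$ by induction, as required.

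Hence tuples of vertices have finite rank. For an imaginary $e$ with support $A$, the two inequalities give $\rk(e)\le\rk(eA)\le\rk(A)$. This proves (c).

For (d), let $\rk(e/B)=n+1$ with witness $(C,d)$. By (c),
\[
n+1\ \ge\ \rk(e/C)\ =\ \rk(e/Cd)+\rk(d/C)\ \ge\ n+1 ,
\]
where $\rk(e/Cd)\ge n$ and $\rk(d/C)\ge1$. So equality holds throughout.
\end{proof}

\paragraph{Independence.}
We write $e\ind_BC$ if $\rk(e/BC)=\rk(e/B)$. The following rules are direct consequences of Lemma~\ref{lem:rank}, and we mostly use them without mention.
\begin{enumerate}
\item[(I1)] $e\ind_BC$ if and only if $C\ind_Be$.
\item[(I2)] $e\ind_BCC'$ if and only if $e\ind_BC$ and $e\ind_{BC}C'$.
\item[(I3)] For all $e,B,C$ there is $g\in G_B$ with $ge\ind_BC$. We refer to this as \emph{moving $e$ over $B$ away from $C$}.
\item[(I4)] $\rk(e/B)$ does not change if we add an element of $\acl(Be)$ to $e$, or an element of $\acl(B)$ to $B$.
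\item[(I5)] Let $e\ind_BC$ and $d,d'\in\acl(Be)$. Then $\rk(d/BC)=\rk(d/B)$, and $d\sim_{BC}d'$ implies $d\sim_Bd'$.
\item[(I6)] Let $\rk(e/B)=1$. Then $e\ind_BC$ if and only if $e\notin\acl(BC)$. Moreover, $d\sim_Be$ for every $d\in\acl(Be)\setminus\acl(B)$.
\end{enumerate}
By (I3), a support of $B$ can be chosen independent over $B$ from any given imaginary.

\section{Results}\label{sec:results}

Our main result solves Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
If $\A$ is primitive, then $\A$ is strongly homogeneous and its vertices have rank~$1$.
\end{theorem}

Let $a$ be a vertex with $G$-orbit $P$. Invariant equivalence relations on $P$ are unions of colours, so there are finitely many of them. Given a vertex $b$, consider those in which the class of $a$ belongs to $\acl(b)$. They include the full relation and are closed under intersection. Denote the least of them by $E_{a,b}$. It depends only on the colour of $(a,b)$.

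\begin{theorem}\label{thm:core}
Let $a$ be a vertex of $\A$ with orbit $P$.
\begin{enumerate}
\item[(a)] Let $A$ be a finite set of vertices, and let $d\subseteq P$ be the class of $a$ in $\bigcap_{b\in A}E_{a,b}$. Then $a\ind_dA$. In particular, $a\in\acl(A)$ if and only if $d$ is a finite set.
\item[(b)] $\rk(a)$ is the largest $r$ for which there is a chain $E_0\supseteq\dots\supseteq E_r$ of invariant equivalence relations on $P$ such that every class of $E_{i-1}$ splits into infinitely many classes of $E_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:criterion}
Suppose that $G$ is transitive on $\A$. Let $E^*$ be the intersection of all invariant equivalence relations on $\A$ other than equality. Then $\A$ is strongly homogeneous if and only if the classes of $E^*$ are infinite.
\end{corollary}

\begin{example}
For an equivalence relation with infinitely many infinite classes, $E^*$ is the relation itself. So this structure is strongly homogeneous, and has rank 2. In the grid from the introduction, $E^*$ is equality. If $b$ and $b'$ are other points in the row and in the column of $a$, then $E_{a,b}$ and $E_{a,b'}$ are `same row' and `same column'. Their intersection accounts for $a\in\acl(bb')$.
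\end{example}

\begin{example}\label{ex:pairs}
Theorem~\ref{thm:main} fails for ternary vocabularies. Take the two-element subsets of $\N$, with the binary relation `to intersect' and the ternary relation `to form a triangle'. This structure is homogeneous and primitive. It has rank 2, and $\{1,2\}$ is algebraic over $\{1,3\}$ and $\{2,3\}$. Binary relations cannot tell a triangle from a star here, and we exploit this in Section~\ref{sec:stars}.
\end{example}

\section{Theorem~\ref{thm:core} implies Theorem~\ref{thm:main}}\label{sec:implies}

We start with Corollary~\ref{cor:criterion}. Suppose that the classes of $E^*$ are finite, and fix a vertex $a$. For every invariant equivalence relation other than equality, choose a vertex different from $a$ in the class of $a$. Let $A$ be the set of chosen vertices. Then $O(a/A)$ lies within the $E^*$-class of $a$, so $a\in\acl(A)\setminus A$.

Now suppose that the classes of $E^*$ are infinite, and let $a\in\acl(A)$ be a vertex. By Theorem~\ref{thm:core}(a), the intersection of the relations $E_{a,b}$ does not contain $E^*$. Hence $E_{a,b}$ is equality for some $b\in A$, which means that $a\in\acl(b)$. The relation $x\in\acl(y)$ is an invariant quasi-order on $\A$. By transitivity of $G$, all the sets $\acl(y)\cap\A$ have the same finite size, so this quasi-order is an equivalence relation with finite classes. It does not contain $E^*$, so it is equality. Thus $a=b\in A$, and the corollary follows.

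If $\A$ is primitive, then $G$ is transitive and $E^*$ is the full relation, so $\A$ is strongly homogeneous. The longest chain in Theorem~\ref{thm:core}(b) consists of the full relation and equality, so the rank is 1. \qed

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

\paragraph{Sketch of the proof.}
Everything rests on two lemmas about imaginaries of rank 1. The first says that parameters cannot create new correspondences between them. The second says that parameters independent from a vertex cannot create new imaginaries of rank 1 in its algebraic closure.

\begin{lemma}\label{lem:transport}
Let $B\subseteq C$, let $a$ be a vertex, and let $e\in\acl(Ba)$. Suppose that $\rk(e/B)=\rk(e'/B)=1$. If $e\notin\acl(C)$ and $e\sim_Ce'$, then $e\sim_Be'$.
\end{lemma}

\begin{lemma}\label{lem:coordinate}
Let $B\subseteq C$, and let $a$ be a vertex with $a\ind_BC$. If $e\in\acl(Ca)$ and $\rk(e/C)=1$, then $d\sim_Ce$ for some $d\in\dcl(Ba)$.
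\end{lemma}

In Section~\ref{sec:reduced} we pass to orbits in which amalgamation is sufficiently free, and use them to replace algebraic imaginaries by definable ones. Lemma~\ref{lem:transport} is proved in Section~\ref{sec:paths} by building a long path. Lemma~\ref{lem:coordinate} is deduced from it in Section~\ref{sec:gluing}. We now derive the theorem from the two lemmas.

We use the usual correspondence between $\dcl(a)$ and invariant equivalence relations on $P$. If $d\in\dcl(a)$, then $G_a\le G_d$. So $O(a/d)$ is the class of $a$ in an invariant equivalence relation on $P$, and this class has stabilizer $G_d$.

\begin{claim}\label{cl:decomp}
Every vertex $b$ has a \emph{decomposition}: a sequence $d_1,\dots,d_r\in\dcl(b)$, where $r=\rk(b)$, such that $\rk(d_i/d_1\dots d_{i-1})=1$ for all $i$ and $b\in\acl(d_1\dots d_r)$.
\end{claim}

\begin{proof}
Suppose that $B=\{d_1,\dots,d_i\}$ has been chosen. By additivity, $\rk(b/B)=r-i$. If $i<r$, Lemma~\ref{lem:rank}(d) gives $C\supseteq B$ and $e\in\acl(Cb)$ with $b\ind_BC$ and $\rk(e/C)=1$. Lemma~\ref{lem:coordinate} gives $d_{i+1}\in\dcl(Bb)=\dcl(b)$ with $d_{i+1}\sim_Ce$. By (I5), $\rk(d_{i+1}/B)=\rk(d_{i+1}/C)=1$.
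\end{proof}

\paragraph{Part (b).}
The prefixes of a decomposition of $a$ define a chain of length $\rk(a)$. Conversely, along any chain as in the theorem, the rank of the class of $a$ strictly increases, by additivity. It never exceeds $\rk(a)$.

\paragraph{Part (a).}
Suppose that $a\ind_dA$ fails. Concatenate decompositions of all the vertices of $A$ into one sequence $e_1,\dots,e_s$. As $A\subseteq\acl(e_1\dots e_s)$, there is a least $j$ for which $a\ind_de_1\dots e_j$ fails. Put $C=de_1\dots e_{j-1}$. Then $a\ind_dC$, while $\rk(e_j/C)=1$ and $e_j\in\acl(Ca)$. By Lemma~\ref{lem:coordinate}, there is $d'\in\dcl(da)=\dcl(a)$ with $d'\sim_Ce_j$. By (I5), $\rk(d'/d)=\rk(d'/C)=1$.

Let $b\in A$ be the vertex whose decomposition contributed $e_j$. Let $B\subseteq C$ consist of $d$ and the terms that precede $e_j$ in this decomposition. Both $d'$ and $e_j$ have rank 1 over $B$, so $d'\sim_Be_j$ by Lemma~\ref{lem:transport}. Therefore
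\begin{equation}\label{eq:dprime}
d'\in\dcl(a)\cap\acl(db),\qquad d'\notin\acl(d).
\end{equation}

If $A=\{b\}$, then $d\in\acl(b)$, and so $d'\in\acl(b)$. Minimality of $E_{a,b}$ now gives $d'\in\dcl(d)$, contradicting~\eqref{eq:dprime}. This proves the independence statement for singletons.

In general, let $d_b$ be the class of $a$ in $E_{a,b}$. We have just shown that $a\ind_{d_b}b$. Since $d_b\in\dcl(d)$ and $d\in\dcl(a)$, it follows that $a\ind_db$. By (I5), this again contradicts~\eqref{eq:dprime}.

Finally, $d\in\acl(A)$. So $a\in\acl(A)$ if and only if $a\in\acl(d)$, that is, if and only if the set $O(a/d)=d$ is finite. \qed

\section{Reduced orbits and definable imaginaries}\label{sec:reduced}

\subsection{Reduced orbits}

Given several vertices in one orbit, we want to find a parameter that is related to all of them in the same prescribed way. This is not always possible: in the generic triangle-free graph, the ends of an edge have no common neighbour. It becomes possible once we pass to a suitable suborbit.

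A \emph{pattern} is a $G$-orbit of $k$-tuples of vertices, with repetitions allowed. By (B2), all tuples from $O(a/A)$ with a given pattern $\tau$ have the same rank over $A$. Let $w_\tau(a/A)$ be this rank plus one, or $0$ if there are no such tuples. Clearly $w_\tau(a/D)\le w_\tau(a/A)$ for $D\supseteq A$. Call $O(a/A)$ \emph{reduced} if equality holds for all $\tau$ whenever $D\supseteq A$ and $a\ind_AD$.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item[(a)] For every vertex $a$ and every $A_0$, there is $A\supseteq A_0$ such that $a\ind_{A_0}A$ and $O(a/A)$ is reduced.
\item[(b)] Let $O(a/A)$ be reduced, let $D\supseteq A$, and suppose that $a\ind_AD$. Then for every tuple $\bar c$ of at most $k$ vertices from $O(a/A)$, there is $g\in G_A$ such that all entries of $\bar c$ lie in $O(ga/gD)$ and $\bar c\ind_AgD$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $A\supseteq A_0$ with $a\ind_{A_0}A$ so that $\sum_\tau w_\tau(a/A)$ is least.

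For (b), repeat entries so that $\bar c$ has length $k$, and let $\tau$ be its pattern. As $w_\tau(a/D)=w_\tau(a/A)$, some tuple $\bar c'$ from $O(a/D)$ has pattern $\tau$ and satisfies $\bar c'\ind_AD$. By (B2), some $g\in G_A$ maps $\bar c'$ to $\bar c$.
\end{proof}

\subsection{Triangles and stars}\label{sec:stars}

In Example~\ref{ex:pairs}, a vertex has two ends, and no independent parameters can distinguish them. The next lemma shows that this cannot happen over a binary vocabulary.

\begin{lemma}\label{lem:definable}
Let $a$ be a vertex, let $e\in\acl(Ba)$, and suppose that $\rk(e/B)=1$. Then there are a support $A$ of $B$ and $u\in\dcl(Aa)$ such that $a\ind_BA$ and $u\sim_Ae$.
\end{lemma}

\begin{proof}
Call $(A,u)$ \emph{admissible} if $A$ is a support of $B$, $a\ind_BA$, and $u\sim_Ae$. Admissible pairs exist, as we may take $u=e$. For each of them, $\rk(u/A)=1$ and $u\in\acl(Aa)$. Choose one for which $m=|O(u/Aa)|$ is least, and suppose that $m\ge2$.

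For $g\in G_A$, put $\ends(ga)=g\,O(u/Aa)$. This assigns a set of $m$ \emph{ends} to every vertex of $O(a/A)$, in a well-defined and $G_A$-equivariant way. Minimality of $m$ has two consequences for every $x\in O(a/A)$.
\begin{enumerate}
\item[(i)] Distinct ends of $x$ are independent over $A$.
\item[(ii)] If $D\supseteq A$ and $x\ind_AD$, then $G_{Dx}$ is transitive on $\ends(x)$.
\end{enumerate}
It suffices to check these for $x=a$. If (i) fails, then $\sim_A$ partitions $\ends(a)$ into fewer than $m$ classes. The class $u^*$ of $u$ satisfies $u^*\sim_Au$, so $(A,u^*)$ is admissible and contradicts minimality. For (ii), the pair $(D,u)$ is admissible, so the subset $O(u/Da)$ of $\ends(a)$ has at least $m$ elements.

By Lemma~\ref{lem:reduced}(a), there is a support $D\supseteq A$ of $u$ such that $a\ind_{Au}D$ and $O(a/D)$ is reduced. Note that $u$ is an end of every vertex in $O(a/D)$. Choose $a'\in O(a/D)$ with $a\ind_Da'$, and let $s$ be the colour of $(a,a')$. We have $a\ind_{Au}a'$, so every common end of $a$ and $a'$ lies in $\acl(Au)$. By (i), $u$ is their only common end.

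\emph{A triangle.}
Let $v\ne u$ be another end of $a$. Apply to $a'$ an element of $G_{Aa}$ that maps $u$ to $v$, and call the result $b$. Then $(a,b)$ has colour $s$, the only common end of $a$ and $b$ is $v$, and $b\ind_{Av}a$. Move $b$ over $Aav$ away from $D$. This preserves these properties and gives $b\ind_{Av}D$.

We also have $v\ind_{Au}D$, because $v\in\acl(Aa)$, and $v\ind_Au$ by (i). Hence $v\ind_AD$, and therefore $b\ind_AD$. By (ii), some $h\in G_{Db}$ maps $v$ to an end $w\ne v$ of $b$. Put $a_1=ha$. Then $a_1\in O(a/D)$, the pair $(a_1,b)$ has colour $s$, and the only common end of $a_1$ and $b$ is $w$. Thus no end is common to $a$, $a_1$ and $b$.

\emph{A star.}
Apply Lemma~\ref{lem:reduced}(b) to the orbit $O(a/D)$, the larger set $Da'$, and the pair $(a,a_1)$. We obtain $g\in G_D$ such that $a,a_1\in O(ga/Dc)$, where $c=ga'$. So $(a,c)$ and $(a_1,c)$ both have colour $s$. The vertices $a$, $a_1$ and $c$ lie in $O(a/D)$, so they have the common end $u$.

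By (B2), $(a,a_1,b)\equiv_A(a,a_1,c)$. Only one of these triples has a common end, a contradiction. Hence $m=1$, that is, $u\in\dcl(Aa)$.
\end{proof}

\section{Producing long paths}\label{sec:paths}

The following lemma is the central step of the proof.

\begin{lemma}\label{lem:path}
Let $O(a/A)$ be reduced, and let $f$ be a $G_A$-equivariant function from $O(a/A)$ to imaginaries. Let $a'\in O(a/A)$ and $D\supseteq A$, and suppose that $a\ind_AD$. If $f(a)\in\acl(Df(a'))$, then $f(a)\in\acl(Aa')$.
\end{lemma}

\begin{proof}
We amalgamate $k$ copies of $(a,a',D)$ into a path
\[
c_0\ \xleftarrow{\ D_1\ }\ c_1\ \xleftarrow{\ D_2\ }\ c_2\ \xleftarrow{\ D_3\ }\ \cdots\ \xleftarrow{\ D_k\ }\ c_k .
\]
Write $H_j=Ac_0D_1c_1\dots D_jc_j$ for the part built in the first $j$ steps. For $1\le j\le k$ we require:
\begin{enumerate}
\item[(P1)] $(c_{j-1},c_j,D_j)\equiv_A(a,a',D)$;
\item[(P2)] $c_0,\dots,c_{j-1}$ lie in a single $G_{D_j}$-orbit;
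\item[(P3)] $D_jc_j\ind_{Ac_{j-1}}H_{j-1}$.
\end{enumerate}

\emph{Inductive step.}
Start with $c_0=a$, and suppose that $H_{j-1}$ has been built. Apply Lemma~\ref{lem:reduced}(b) to $\bar c=(c_0,\dots,c_{j-1})$, obtaining $g\in G_A$. Composing $g$ with an element of $G_{gD}$, we may assume that $ga=c_{j-1}$. Put $D_j=gD$ and $c_j=ga'$. Then (P1) and (P2) hold, and $D_j\ind_A\bar c$.

Move $D_jc_j$ over $A\bar c$ away from $H_{j-1}$, so that $D_j\ind_AH_{j-1}$. Then move $c_j$ over $D_jc_{j-1}$ away from $H_{j-1}$. Both moves preserve (P1) and (P2), and together they give (P3).

\emph{Comparing colours.}
There are $k+1$ vertices on the path and only $k$ colours. So for some $i<l\le k$, the pairs $(c_i,c_k)$ and $(c_l,c_k)$ have the same colour. Let
\[
T=A\,D_{l+1}\dots D_k\,c_k .
\]
By (P2) and (B1), $c_i\equiv_Tc_l$. By (P1), $f(c_{j-1})\in\acl(D_jf(c_j))$ for every $j$, and hence $f(c_l)\in\acl(T)$. Applying an element of $G_T$ that maps $c_l$ to $c_i$, we get $f(c_i)\in\acl(T)$.

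On the other hand, (P3) for $j=i+2,\dots,k$ together with (I2) gives
\[
c_i\ \ind_{Ac_{i+1}}\ D_{i+2}c_{i+2}\dots D_kc_k .
\]
As $l\ge i+1$, this implies $c_i\ind_{Ac_{i+1}}T$. By (I5), $f(c_i)\in\acl(Ac_{i+1})$. By (P1), this means that $f(a)\in\acl(Aa')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Suppose that $e\not\sim_Be'$. Both have rank 1 over $B$, so $e\ind_Be'$.

By Lemmas~\ref{lem:definable} and~\ref{lem:reduced}(a), there are a support $A$ of $B$ and $u\in\dcl(Aa)$ such that $a\ind_BA$, $u\sim_Ae$, and $O(a/A)$ is reduced. Move $(A,u)$ over $Bae$ away from $Ce'$. Then $A\ind_BaeCe'$. Choose a support $D\supseteq A$ of $C$ with $D\ind_{AC}ee'$. We now have
\[
\rk(u/A)=\rk(e'/A)=1,\qquad u\ind_Ae',\qquad u\notin\acl(D),\qquad u\sim_De' .
\]
In particular $e'\notin\acl(D)$, so $D\ind_Ae'$.

To get a correspondence from one orbit to itself, we go from $u$ to $e'$ and back along an independent copy. Choose $(u_1,D_1)\equiv_{Ae'}(u,D)$ with $u_1D_1\ind_{Ae'}uD$. Each of $D_1$ and $u_1$ is independent from $e'$ over $A$. Hence $D_1\ind_AuD$ and $u_1\ind_Au$. Consequently
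\[
u\notin\acl(DD_1),\qquad u\notin\acl(Au_1),\qquad u\sim_{DD_1}u_1 .
\]

Let $f$ be the $G_A$-equivariant function on $O(a/A)$ with $f(a)=u$. By (I3), there are $x,x'\in O(a/A)$ with
\[
f(x)=u,\qquad x\ind_{Au}DD_1,\qquad f(x')=u_1,\qquad x'\ind_{Au_1}u .
\]
Since $u\ind_ADD_1$, we have $x\ind_ADD_1$. Lemma~\ref{lem:path}, applied to $x$, $x'$ and $DD_1$, gives $u\in\acl(Ax')$. By the choice of $x'$, it follows that $u\in\acl(Au_1)$, a contradiction.
\end{proof}

\section{Gluing local equivalence relations}\label{sec:gluing}

It remains to prove Lemma~\ref{lem:coordinate}. By Lemma~\ref{lem:definable}, there are a support $A$ of $C$ and $u\in\dcl(Aa)$ with $a\ind_CA$ and $u\sim_Ae$. Note that $a\ind_BA$ and $\rk(u/A)=1$. It suffices to find $d\in\dcl(Ba)$ with $d\sim_Au$, because then $d\sim_Ce$ by (I5).

The imaginary $u$ defines an equivalence relation on $O(a/A)$. We glue its conjugates into an equivalence relation on the larger orbit $Q=O(a/B)$. A \emph{chart} at $x\in Q$ is a pair $(gA,gu)$, where $g\in G_B$ and $ga=x$. If $(A_1,u_1)$ is a chart at $x$, then $A_1$ is a support of $B$, and
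\[
x\ind_BA_1,\qquad u_1\in\dcl(A_1x),\qquad \rk(u_1/A_1)=1 .
\]

\begin{claim}\label{cl:same}
If $(A_1,u_1)$ and $(A_2,u_2)$ are charts at the same vertex $x$, then $u_1\sim_{A_1A_2}u_2$.
\end{claim}

\begin{proof}
Let $f$ be the $G_A$-equivariant function on $O(a/A)$ with $f(a)=u$. By (B2), there is a set $S$ of colours such that, for $y,z\in O(a/A)$, we have $f(y)=f(z)$ exactly when the colour of $(y,z)$ is in $S$. So $h\in G_A$ fixes $u$ if and only if the colour of $(a,ha)$ is in $S$.

Colours are $G$-invariant, so the same set $S$ serves for every chart. Thus, for $h\in G_{A_1A_2}$, each of the conditions $hu_1=u_1$ and $hu_2=u_2$ says that the colour of $(x,hx)$ is in $S$. Hence $u_1$ and $u_2$ have the same stabilizer in $G_{A_1A_2}$.
\end{proof}

Charts $(D_1,v_1),\dots,(D_n,v_n)$ at $x_1,\dots,x_n$ are \emph{generic} if $x_1\dots x_n\ind_BD_1\dots D_n$. Generic charts always exist: for $i=1,\dots,n$, take a chart at $x_i$ and move it over $Bx_i$ away from $x_1\dots x_nD_1\dots D_{i-1}$.

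\begin{claim}\label{cl:generic}
Let $(A_1,u_1)$ and $(A_2,u_2)$ be charts at $x$ and $y$, such that $x\ind_BA_1A_2$ and $u_1\sim_{A_1A_2}u_2$. Then all generic charts $(D_1,v_1)$, $(D_2,v_2)$ at $x,y$ satisfy $v_1\sim_{D_1D_2}v_2$.
\end{claim}

\begin{proof}
Put $D=D_1D_2$ and $D'=DA_1A_2$. Moving the two generic charts together over $Bxy$ does not affect the conclusion, so we may assume that $D\ind_{Bxy}A_1A_2$. Then $D\ind_BxyA_1A_2$, and hence $x\ind_BD'$.

By (I5), $v_1$ has rank 1 over $D$ and over $D'$, and $v_2$ has rank 1 over $D$. By Claim~\ref{cl:same},
\[
v_1\sim_{D'}u_1\sim_{D'}u_2\sim_{D'}v_2 .
\]
Since $v_1\in\dcl(Dx)$, Lemma~\ref{lem:transport} gives $v_1\sim_Dv_2$.
\end{proof}

For $x,y\in Q$, put $x\approx y$ if $v_1\sim_{D_1D_2}v_2$ holds for some generic charts $(D_1,v_1)$, $(D_2,v_2)$ at $x,y$. By Claim~\ref{cl:generic}, it then holds for all of them.

The relation $\approx$ is $G_B$-invariant and symmetric. It is reflexive, as one chart may be used twice. For transitivity, let $x\approx y\approx z$, and take generic charts $(D_i,v_i)$, $i=1,2,3$, at $x,y,z$. Then $v_1\sim_{D_1D_2D_3}v_3$. Since $xz\ind_{D_1D_3}D_2$, rule (I5) gives $v_1\sim_{D_1D_3}v_3$, so $x\approx z$.

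Let $d$ be the $\approx$-class of $a$. Clearly $d\in\dcl(Ba)$. We check two more properties.

First, $d\in\dcl(Au)$. Indeed, if $g\in G_{Au}$, then $(A,u)$ is a chart at both $a$ and $ga$. By Claim~\ref{cl:generic}, $a\approx ga$, and so $gd=d$.

Second, $d\notin\acl(B)$. Otherwise, choose $y\equiv_{Bd}a$ with $y\ind_{Bd}a$. Then $y\approx a$ and $y\ind_Ba$. For generic charts $(D_1,v_1)$, $(D_2,v_2)$ at $a,y$, we get $a\ind_{D_1D_2}y$, and so $v_1\ind_{D_1D_2}v_2$. As $v_1$ has rank 1 over $D_1D_2$, this contradicts $v_1\sim_{D_1D_2}v_2$.

Since $a\ind_BA$, the second property gives $d\notin\acl(A)$. Thus $d\in\acl(Au)\setminus\acl(A)$, and $d\sim_Au$ by (I6). This proves Lemma~\ref{lem:coordinate}, and completes the proofs of Theorems~\ref{thm:core} and~\ref{thm:main}. \qed

\end{document}
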